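\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate, fullpage}
\usepackage{hyperref}

\title{Mazur--Tate elements in arbitrary weight and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbf{Q}}
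\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Fp}{\FF_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rb}{\bar\rho}
\newcommand{\mum}{\mu_{\min}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\begin{abstract}
We express the $\lambda$-invariants of the Mazur--Tate elements of a cuspidal eigenform, of any weight, slope and level, in terms of those of a form of small weight congruent to a twist of it. We assume mild conditions on the residual representation, and the vanishing of the $\mu$-invariant of the form of small weight. This removes the bounds on the weight and slope in the work of Pollack--Weston and of Gajek-Leonard--Lei. For supersingular residual representations of Serre weight two, we show that at most two families of growth patterns can occur.
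\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$. This paper concerns the Iwasawa invariants of the \emph{Mazur--Tate elements} $\theta_{n,i}(f)$ of a cuspidal eigenform $f$ of weight $k \ge 2$. These elements \cite{MT} lie in the group ring of the $n$-th layer of the cyclotomic $\Zp$-extension of $\QQ$, and the index $i$ specifies a power of the Teichm\"uller character $\omega$. They interpolate twisted $L$-values of $f$, and they exist whether or not $f$ has a bounded $p$-adic $L$-function.

For non-ordinary forms of weight 2, work of Kurihara \cite{Kur} and Perrin-Riou \cite{PR} gives, under a hypothesis on $\mu$-invariants, the formula
\[ \lambda(\theta_{n,i}(f)) = q_n + \lambda^{\epsilon(n)}(f, \omega^i) \quad (n \gg 0), \qquad\text{where } q_n = \left\lfloor \frac{p^n}{p+1} \right\rfloor \]
and $\epsilon(n)$ is the sign of $(-1)^n$. Pollack and Weston \cite{PW} took up the problem of finding such a formula in higher weight. They solved it for forms of Serre weight 2 which are residually indecomposable at $p$ and satisfy $k < p^2+1$ or $v_p(a_p) < p-1$. They also exhibited a form of weight 18, outside both ranges, which follows a different pattern. Since then Gajek-Leonard \cite{GL23} has treated forms with $a_p = 0$. Gajek-Leonard and Lei \cite{GL25, GL26} have treated the weights $k \le p+1$, and other Serre weights under bounds similar to those of \cite{PW}. Beyond these bounds, computations show several growth patterns, and no general formula has been available. The same question was asked by Doyon and Lei \cite{DL} for elliptic curves with additive reduction; see \cite{LPP} for results on quadratic twists and potentially ordinary forms.

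Our main result places no restriction on the weight, the slope, or the power of $p$ in the level:

\begin{lettertheorem}
Let $f$ be a cuspidal eigenform of weight $k \ge 2$ and level $Np^{r_0}$, with $p \nmid N$ and $r_0 \ge 0$. Suppose that $\rb_f$ is irreducible, and that the semisimplification of its restriction to inertia at $p$ is not scalar. Fix the parity of $i$.

Then there are integers $m \ge 0$ and $0 \le b < p^m$, and an eigenform $g$ with $\rb_g \cong \rb_f \otimes \omega^{-b}$, such that
\[ \mu(\theta_{n,i}(f)) = \mum(f), \qquad \lambda(\theta_{n,i}(f)) = b\,p^{n-m} + \lambda(\theta_{n-m,\,i-b}(g)) \]
for all $n \ge m$ and all $i$ for which $\mu(\theta_{n-m,\,i-b}(g)) = 0$. If $\rb_f$ is reducible at $p$, then $g$ is ordinary, of weight $2$ and level $Np$. Otherwise $g$ is non-ordinary, of level $N$ and weight $2 \le k_0 \le p$.
\end{lettertheorem}

Here $\mum(f)$ is the lower bound for the $\mu$-invariants introduced in \cite{PW}; it is recalled in \S\ref{sect:symbol}. The theorem is proved in \S\ref{sect:identify}. The invariants of $g$ are easy to describe, and we obtain the following growth formula.

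\begin{lettertheorem}
In the setting of Theorem A, suppose that $\mu(\theta_{n,\,i-b}(g)) = 0$ for at least one even and one odd value of $n$. Then for $n \gg 0$ we have $\mu(\theta_{n,i}(f)) = \mum(f)$ and
\[
\lambda(\theta_{n,i}(f)) = b\,p^{n-m} +
\begin{cases}
\lambda(g, \omega^{i-b}) & \text{if $g$ is ordinary,}\\
(k_0-1)\,q_{n-m} + \lambda^{\epsilon(n-m)}(g, \omega^{i-b}) & \text{otherwise.}
\end{cases}
\]
\end{lettertheorem}

The constants on the right are the $\lambda$-invariant of the $p$-adic $L$-function of $g$, and the signed $\lambda$-invariants of $g$; see \S\ref{sect:asymp}, where we also show that the hypothesis on $\mu$ is necessary. Corollary \ref{cor:general} is a less explicit version which assumes nothing about $\rb_f$.

The proof computes the base $p$ digits of $\lambda(\theta_{n,i}(f))$ one at a time, starting from the most significant. The operator $U_p$ is a sum of $p$ terms, and it kills the mod $p$ modular symbols which interest us. We replace it by the first \emph{moment} of these $p$ terms which does not vanish. The order of that moment is the leading digit, and the moment itself is a modular symbol of lower level, which carries the remaining digits.

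In the supersingular case of the setting of \cite{PW}, the integer $b$ is tightly constrained:

\begin{lettertheorem}
Let $f$ be an eigenform of weight $k > 2$ on $\Gamma_0(N)$, with $p \nmid N$, such that $\rb_f$ has Serre weight $2$ and is irreducible at $p$. Let $g$ be a congruent eigenform of weight $2$ and level $N$. Then there are integers $\delta \in \{0,1\}$ and $m \ge 1 + \delta$, depending only on $k$ and $a_p(f)$, such that
\[ \lambda(\theta_{n,i}(f)) = p^n - p^{n-m+\delta} + q_{n-m} + \lambda^{\epsilon(n-m)}(g, \omega^i) \qquad (n \gg 0) \]
for every $i$ such that $\mu(\theta_{n,i}(g)) = 0$ for $n \gg 0$. We have $m + \delta \le r$ for any $r \ge 1$ such that $k \le p^r + 1$ or $v_p(a_p(f)) < (p-1)p^{r-2}$.
\end{lettertheorem}

The formula of \cite[Theorems 1 and 2]{PW} is the case $(m, \delta) = (1, 0)$, and the example of weight 18 is the case $(m,\delta) = (2,0)$. The proof, given in \S\ref{sect:wt2}, identifies the growth rate with an invariant of a torus-fixed vector in a supersingular representation of $\GL_2(\Qp)$.

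\begin{remark*}
We prove nothing new about the vanishing of $\mu$ for $g$. This is also assumed in the higher weight theorems of \cite{PW} and \cite{GL25}. It is expected always to hold, and when it does hold it can be certified by computing two Mazur--Tate elements. The integers $m$ and $b$ are found by a finite computation with modular symbols, but we have no closed formula for them in terms of $k$ and $a_p$. In particular, we do not know which of the pairs $(m, \delta)$ allowed by Theorem C occur, apart from the two just mentioned.
\end{remark*}

Some of the ideas used below come from earlier work. The passage from $f$ to a weight 2 symbol modulo $p$ is due to Ash--Stevens \cite{AS}, and its rescaling by $\mum$ to Pollack--Weston. Weighted sums of the terms of $U_p$ are a familiar tool in the mod $p$ representation theory of $\GL_2$, notably in the work of Pa\v{s}k\=unas \cite{Pas07} and Hu \cite{Hu}. The operators $t$ and $F$ of \S\ref{sect:wt2} are those of Emerton \cite{Eme}, which go back to Colmez's functor.

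\section{Modular symbols modulo \texorpdfstring{$p$}{p}}

In this section we attach to $f$ a weight 2 modular symbol in characteristic $p$, and we bound its level.

\subsection{Notation and conventions}

We fix embeddings of $\overline{\QQ}$ into $\mathbf{C}$ and $\overline{\QQ}_p$, and an integer $N$ prime to $p$. Let $L/\Qp$ be a finite extension, which we enlarge when necessary. Write $\cO$ for its ring of integers, $\varpi$ for a uniformiser, and $\FF$ for the residue field; the valuation satisfies $v_p(p) = 1$. The symbol $\omega$ also denotes the mod $p$ cyclotomic character. Eigenforms are cuspidal and normalised, and ``level $M$'' refers to $\Gamma_1(M)$.

Let $\Delta^0$ be the group of divisors of degree $0$ on $\mathbf{P}^1(\QQ)$. A \emph{symbol} is a homomorphism $\varphi: \Delta^0 \to \FF$. The group $\GL_2(\QQ)$ acts on symbols on the right, by $(\varphi|\gamma)(D) = \varphi(\gamma D)$, and scalars act trivially. We put
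\[ \tau = \stbt1101, \qquad \iota = \stbt{-1}001, \qquad \beta_b = \stbt1b0p = \beta_0 \tau^b, \]
and we say that $\varphi$ has \emph{sign} $\pm$ if $\varphi|\iota = \pm\varphi$.

\begin{definition}
For $r \ge 1$ and $\chi: (\ZZ/Np\ZZ)^\times \to \FF^\times$, let $\cM(r, \chi)$ be the space of symbols with $\varphi|\gamma = \chi(d)\varphi$ for all $\gamma = \stbt{*}{*}{*}{d} \in \Gamma_0(Np^r)$. For a prime $\ell$, the Hecke operator on this space is
\[ T_\ell\, \varphi = \sum_{c \bmod \ell} \varphi|\stbt1c0\ell + \chi(\ell)\, \varphi|\stbt\ell001, \]
with $\chi(\ell) = 0$ if $\ell \mid Np$. We write $U$ for the operator with $\ell = p$.
\end{definition}

These spaces are finite, because $\Delta^0$ is finitely generated over $\ZZ[\Gamma_0(Np^r)]$.

Let $G_n = (1+p\Zp)/(1+p^{n+1}\Zp)$, and for $a \in \Zp^\times$ let $\langle a \rangle \in G_n$ be the class of $a/\omega(a)$. If $\varphi$ is a $\tau$-invariant homomorphism from $\Delta^0$ to $\cO$ or $\FF$, we write $[x]_\varphi = \varphi(\{\infty\} - \{x\})$ and
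\[ \theta_{n,i}(\varphi) = \sum_{a \in (\ZZ/p^{n+1}\ZZ)^\times} \omega(a)^i\, [a/p^{n+1}]_\varphi\, \langle a \rangle. \]
We have $\FF[G_n] = \FF[X]/(X^{p^n})$ with $X = \langle 1+p \rangle - 1$. The $\lambda$-invariant of a non-zero element of this ring is its order of vanishing at $X = 0$. For non-zero $\theta \in \cO[G_n]$, the invariant $\mu(\theta)$ is the least valuation of a coefficient. To define $\lambda(\theta)$, we divide $\theta$ by a scalar of valuation $\mu(\theta)$ and reduce modulo $\varpi$.

\subsection{The symbol attached to an eigenform}
\label{sect:symbol}

Let $f$ be an eigenform of weight $k \ge 2$, level $Np^{r_0}$ and character $\varepsilon$. For $D \in \Delta^0$ consider the homogeneous polynomial
\[ \xi(D)(x,y) = 2\pi\sqrt{-1} \int_D f(z)(zx+y)^{k-2}\,\mathrm{d}z. \]
Fix a sign $\pm$. We divide $\xi(D)(x,y) \pm \xi(\iota D)(-x,y)$ by a cohomological period, as in \cite[\S 2.2]{PW}. This gives a homomorphism $\Phi: \Delta^0 \to \cO[x,y]$ which is non-zero modulo $\varpi$, and which satisfies
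\begin{equation}
\label{eq:equiv}
\Phi(\gamma D)(x,y) = \varepsilon(d)\, \Phi(D)\big((x,y)\gamma\big) \qquad\text{for } \gamma = \stbt{*}{*}{*}{d} \in \Gamma_0(Np^{r_0}).
\end{equation}
For every prime $\ell$, with $\varepsilon(\ell) = 0$ if $\ell$ divides the level, we have
\begin{equation}
\label{eq:hecke}
a_\ell(f)\, \Phi(D)(x,y) = \sum_{c=0}^{\ell-1} \Phi\big(\stbt1c0\ell D\big)(\ell x, y - cx) + \varepsilon(\ell)\, \Phi\big(\stbt\ell001 D\big)(x, \ell y).
\end{equation}
For $(-1)^i = \pm 1$ of the chosen sign, $\theta_{n,i}(f)$ is by definition $\theta_{n,i}$ of the homomorphism $D \mapsto \Phi(D)(0,1)$. This homomorphism is non-zero, by \eqref{eq:equiv}.

\begin{definition}
Let $\mum(f) = \min_D v_p(\Phi(D)(0,1))$, and choose $\varpi_f \in \cO$ of this valuation. We write $\varphi_f$ for the symbol $D \mapsto \varpi_f^{-1}\Phi(D)(0,1) \bmod \varpi$.
\end{definition}

Both objects depend on the sign, and $\varphi_f$ is a non-zero symbol of that sign. Directly from the definitions,
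\begin{equation}
\label{eq:compare}
\mu(\theta_{n,i}(f)) = \mum(f) \iff \theta_{n,i}(\varphi_f) \ne 0, \quad\text{and in that case}\quad \lambda(\theta_{n,i}(f)) = \lambda(\theta_{n,i}(\varphi_f)).
\end{equation}

\begin{lemma}
\label{lem:mahler}
Let $Q \in L[x]$ have degree $< p^h$, and suppose $Q(\Zp) \subseteq \cO$. Then $Q(x) \equiv Q(0) \bmod \varpi$ for all $x \in p^h\Zp$.
\end{lemma}

\begin{proof}
The finite differences of $Q$ at $0$ lie in $\cO$, so $Q$ is an $\cO$-linear combination of the $\binom{x}{n}$ with $n < p^h$. For $0 < n < p^h$ we have $\binom{x}{n} = \frac{x}{n}\binom{x-1}{n-1} \in p\Zp$ when $x \in p^h\Zp$.
\end{proof}

\begin{proposition}
\label{prop:level}
Let $r \ge \max(1, r_0)$. Suppose that $k \le p^{r-r_0}+1$, or that $r_0 = 0$ and $v_p(a_p(f)) < (p-1)p^{r-2}$. Then $\varphi_f \in \cM(r, \bar\varepsilon\omega^{k-2})$, and $T_\ell\,\varphi_f = a_\ell(f)\varphi_f$ for all $\ell \ne p$.
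\end{proposition}

\begin{proof}
The conductor of $\bar\varepsilon$ divides $Np$, since $\FF^\times$ has order prime to $p$. Put $Q_D(x) = \varpi_f^{-1}\Phi(D)(x,1)$. By \eqref{eq:equiv} for the matrices $\stbt10c1$, and continuity, $Q_D$ is $\cO$-valued on $p^{r_0}\Zp$. If $\gamma \in \Gamma_0(Np^r)$ has bottom row $(c,d)$, then
\[ \varpi_f^{-1}\Phi(\gamma D)(0,1) = \varepsilon(d)\,d^{k-2}\,Q_D(c/d). \]
So it suffices to show that each $Q_D$ is constant modulo $\varpi$ on $p^r\Zp$; the eigenvalues are then given by \eqref{eq:hecke}. Under the first hypothesis, we apply Lemma \ref{lem:mahler} to $Q_D(p^{r_0}x)$, with $h = r - r_0$.

Assume the second hypothesis. Let $w$ be the least valuation of a coefficient of any of the polynomials $\Phi(D)(px,y)$. Applying \eqref{eq:equiv} to a matrix congruent to $\stbt01{-1}0$ modulo $p$ shows that the coefficients of $\Phi(D)(x,py)$ also have valuation $\ge w$. Hence $v_p(a_p(f)) \ge w$, by \eqref{eq:hecke}.

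Choose $D$ attaining $w$, and write $\Phi(D)(px,1) = \sum c_n x^n$. Let $n$ be the largest index with $v_p(c_n) = w$. As $p^n \mid c_n$, we have $n \le w$. The $n$-th finite difference of this polynomial at $0$ is $n!$ times the sum of $c_n$ and a $\ZZ$-linear combination of the later coefficients. It therefore has valuation $w + v_p(n!)$. It is also divisible by $\varpi_f$, so
\[ \mum(f) \le w + v_p(n!) \le \tfrac{p}{p-1}\,w < p^{r-1}. \]
Now for every $D$, the terms of $Q_D(px)$ of degree $> \mum(f)$ have coefficients in $\varpi\cO$. We discard them and apply Lemma \ref{lem:mahler} with $h = r-1$.
\end{proof}

\section{Level-lowering congruences}

We now prove the congruence on which the paper rests. It applies to any non-zero $\varphi \in \cM(r,\chi)$, whether or not it is an eigenvector.

\subsection{Digits and successors}

Since $\beta_{b+p} = \tau\beta_b$, the symbol $\varphi|\beta_b$ depends only on $b \in \Fp$. For $0 \le j \le p-1$ we define the \emph{moment}
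\[ U^{(j)}\varphi = \sum_{b \in \Fp} b^j\, \varphi|\beta_b, \]
with $0^0 = 1$, so that $U^{(0)} = U$. The functions $b^j$ span all functions on $\Fp$, and $\varphi|\beta_0 \ne 0$. Hence some moment is non-zero.

\begin{definition}
The \emph{digit} $j(\varphi)$ is the least $j$ with $U^{(j)}\varphi \ne 0$. The \emph{successor} of $\varphi$ is $\varphi' = U^{(j(\varphi))}\varphi$.
\end{definition}

Write $j = j(\varphi)$. If $P$ is a polynomial of degree $\le j$, and $P_j$ is its coefficient in degree $j$, then
\begin{equation}
\label{eq:moment}
\sum_{b \in \Fp} P(b)\, \varphi|\beta_b = P_j\, \varphi'.
\end{equation}

\begin{remark}
\label{rem:degree}
The power sum $\sum_{b \in \Fp} b^e$ is $-1$ if $e$ is a positive multiple of $p-1$, and $0$ otherwise. So if we write $b \mapsto \varphi|\beta_b$ as a polynomial of degree $\le p-1$ with symbols as coefficients, then its degree is exactly $p-1-j$, and its leading coefficient is $-\varphi'$.
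\end{remark}

\begin{proposition}
\label{prop:lower}
Let $r' = \max(r-1, 1)$. Then:
\begin{enumerate}[(i)]
\item $\varphi' \in \cM(r', \chi\omega^{-2j})$;
\item if $\ell \ne p$ and $T_\ell\,\varphi = a_\ell\,\varphi$, then $T_\ell\,\varphi' = \ell^{-j}a_\ell\,\varphi'$;
\item if $\varphi$ has sign $\pm$, then $\varphi'$ has sign $\pm(-1)^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma = \stbt aecd \in \Gamma_0(Np^{r'})$. For $b \in \ZZ$, choose $b^* \equiv (e+bd)/a \bmod p$. Then
\[
\beta_b\,\gamma = \begin{pmatrix} a+bc & \big(e + bd - b^*(a+bc)\big)/p \\ pc & d - b^*c \end{pmatrix} \beta_{b^*}.
\]
The first factor on the right lies in $\Gamma_0(Np^{r'+1}) \subseteq \Gamma_0(Np^r)$, and its last entry is congruent to $d$ modulo $Np$. Hence
\[ \varphi'|\gamma = \chi(d) \sum_{b^* \in \Fp} \left(\frac{ab^*-e}{d}\right)^j \varphi|\beta_{b^*} = \chi(d)\,(a/d)^j\,\varphi', \]
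by \eqref{eq:moment}. As $ad \equiv 1 \bmod p$, this proves (i).

For (ii) we use the identities
\[ \beta_b \stbt1{pc}0\ell = \stbt1c0\ell \beta_{\ell b}, \qquad \beta_{\ell b}\stbt\ell001 = \stbt\ell001\beta_b. \]
The integers $pc$ with $0 \le c < \ell$ represent the classes modulo $\ell$. So the first identity shows that the sum over $c$ in $T_\ell\,\varphi'$ equals $\ell^{-j}U^{(j)}\big(\sum_c \varphi|\stbt1c0\ell\big)$. By the second identity and (i), the remaining term is $\chi(\ell)\ell^{-2j}\cdot\ell^{j}\,U^{(j)}\big(\varphi|\stbt\ell001\big)$. Thus $T_\ell\,\varphi' = \ell^{-j}U^{(j)}T_\ell\,\varphi$. Part (iii) follows from $\beta_b\,\iota = \iota\,\beta_{-b}$.
\end{proof}

\subsection{Consequences for Mazur--Tate elements}

\begin{theorem}
\label{thm:congruence}
Let $j = j(\varphi)$. For all $n \ge 1$ and all $i$, we have in $\FF[G_n]$
\[ \theta_{n,i}(\varphi) \equiv \frac{1}{j!}\, X^{jp^{n-1}}\, \theta_{n-1,\,i-j}(\varphi') \pmod{X^{(j+1)p^{n-1}}}. \]
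\end{theorem}

The right-hand side makes sense because $\theta_{n-1,\,i-j}(\varphi')$ is defined modulo $X^{p^{n-1}}$.

\begin{proof}
Put $Z = X^{p^{n-1}}$, so that $1 + Z = \langle 1+p^n \rangle$ and $Z^p = 0$. Write the units modulo $p^{n+1}$ as $a + bp^n$, with $0 < a < p^n$ prime to $p$ and $b \in \Fp$. Then
\[ \langle a + bp^n \rangle = \langle a \rangle (1+Z)^{b/a}, \qquad \left[\frac{a+bp^n}{p^{n+1}}\right]_\varphi = \left[\frac{a}{p^n}\right]_{\varphi|\beta_b}. \]
Expanding the binomial gives
\[ \theta_{n,i}(\varphi) = \sum_{e=0}^{p-1} Z^e \sum_a \omega(a)^i \langle a \rangle \sum_{b \in \Fp} \binom{b/a}{e} \left[\frac{a}{p^n}\right]_{\varphi|\beta_b}. \]
Now $\binom{b/a}{e}$ is a polynomial in $b$ of degree $e$, with leading coefficient $a^{-e}/e!$. By \eqref{eq:moment}, the inner sum vanishes for $e < j$, and for $e = j$ it equals $\frac{1}{j!}\,\omega(a)^{-j}[a/p^n]_{\varphi'}$.
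\end{proof}

\begin{definition}
Put $\varphi_0 = \varphi$, and for $m \ge 1$ put $\varphi_m = (\varphi_{m-1})'$ and $j_m = j(\varphi_{m-1})$. We write
\[ b_m = \sum_{e=1}^m j_e\,p^{m-e} \in \{0, \dots, p^m-1\}, \qquad c(\varphi) = \sum_{e \ge 1} j_e\,p^{-e} \in [0,1]. \]
\end{definition}

Note that $b_m \equiv j_1 + \dots + j_m \bmod (p-1)$, and that $p^m c(\varphi) = b_m + c(\varphi_m)$. By Proposition \ref{prop:lower}, $\varphi_m \in \cM(1, \chi\omega^{-2b_m})$ for all $m \ge r-1$.

\begin{corollary}
\label{cor:iterate}
Let $n \ge m \ge 0$. If $\theta_{n-m,\,i-b_m}(\varphi_m) \ne 0$, then $\theta_{n,i}(\varphi) \ne 0$ and
\[ \lambda(\theta_{n,i}(\varphi)) = b_m\,p^{n-m} + \lambda\big(\theta_{n-m,\,i-b_m}(\varphi_m)\big). \]
Otherwise $\theta_{n,i}(\varphi)$ is divisible by $X^{(b_m+1)p^{n-m}}$.
\end{corollary}

\begin{proof}
We have $b_{m+1} = pb_m + j_{m+1}$, so $b_{m+1} + 1 \le p(b_m+1)$. By induction on $m$, Theorem \ref{thm:congruence} therefore gives
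\[ \theta_{n,i}(\varphi) \equiv \frac{X^{b_mp^{n-m}}}{j_1! \cdots j_m!}\; \theta_{n-m,\,i-b_m}(\varphi_m) \pmod{X^{(b_m+1)p^{n-m}}}. \]
A non-zero element of $\FF[G_{n-m}]$ has $\lambda$-invariant $< p^{n-m}$, and both claims follow.
\end{proof}

For $m \ge r-1$, the pairs $(\varphi_m,\ b_m \bmod (p-1))$ are obtained by iterating a map from a finite set to itself. So they are eventually periodic, and $c(\varphi)$ is rational.

\begin{corollary}
\label{cor:general}
Suppose there is an $n_0$ such that $\theta_{n_0,\,i-b_m}(\varphi_m) \ne 0$ for all large $m$. Then $\theta_{n,i}(\varphi) \ne 0$ for $n \gg 0$, and $\lambda(\theta_{n,i}(\varphi)) - c(\varphi)\,p^n$ is eventually periodic in $n$.
\end{corollary}

\begin{proof}
Take $m = n - n_0$ in Corollary \ref{cor:iterate}. The difference in question is $\lambda(\theta_{n_0,\,i-b_m}(\varphi_m)) - c(\varphi_m)\,p^{n_0}$.
\end{proof}

\section{Symbols of level \texorpdfstring{$Np$}{Np}}

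Our next task is to determine the periodic part of the sequence of digits. This is a calculation with functions on $\Fp^2$, in the spirit of \cite[\S 3]{AS}.

\subsection{The Atkin--Lehner operator}
\label{sect:AL}

Let $\psi \in \cM(1,\chi)$ be non-zero. Write the $p$-part of $\chi$ as $\omega^{-s}$, with $s = s(\psi) \in \{0, \dots, p-2\}$. Recall that $\Gamma_1(N)$ surjects onto $\SL_2(\Fp)$. For a non-zero row vector $u \in \Fp^2$, we set
\[ \Psi(u) = \psi|\beta_0\gamma, \qquad\text{where $\gamma \in \Gamma_1(N)$ has top row $u$ modulo $p$.} \]
If $h = \stbt aecd \in \Gamma_1(N)$ and $p \mid e$, then $\beta_0 h \beta_0^{-1} \in \Gamma_0(Np)$, so $\psi|\beta_0 h = a^s\,\psi|\beta_0$. It follows that $\Psi$ is well defined, and that
\[ \Psi(au) = a^s\,\Psi(u), \qquad \Psi(u)|\gamma = \Psi(u\gamma), \qquad \Psi(1,b) = \psi|\beta_b \]
for $a \in \Fp^\times$ and $\gamma \in \Gamma_1(N)$. We call the second property \emph{equivariance}.

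Fix $\gamma_0 \in \Gamma_1(N)$ congruent to $\stbt01{-1}0$ modulo $p$, and put $W\psi = \psi|\beta_0\gamma_0 = \Psi(0,1)$. The matrix $\beta_0\gamma_0$ is an Atkin--Lehner matrix at $p$: it normalises $\Gamma_0(Np)$, and its square lies in $p\,\Gamma_0(Np)$. Thus $W\psi \in \cM(1, \chi\omega^{2s})$, and $W^2\psi$ is a non-zero multiple of $\psi$.

\begin{lemma}
\label{lem:Uzero}
Suppose that $U\psi = 0$. Then $j(\psi) = p-1-s$ and $\psi' = -W\psi$, and $\Psi$ is given by a homogeneous polynomial of degree $s$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Psi$ sums to zero over the line $\{(1,b) : b \in \Fp\}$. By equivariance, it sums to zero over every affine line which misses the origin. For $b \in \Fp$, take the line $\{(a, ab-1) : a \in \Fp\}$. The point with $a = 0$ contributes $(-1)^sW\psi$. A point with $a \ne 0$ contributes $a^s\,\psi|\beta_c$, where $c = b - a^{-1}$. Hence
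\[ \sum_{c \in \Fp} (c-b)^{p-1-s}\, \psi|\beta_c = -W\psi \qquad\text{for all } b \in \Fp. \]
The left-hand side is $\sum_e \binom{p-1-s}{e}(-b)^{p-1-s-e}\,U^{(e)}\psi$. This is a polynomial in $b$ of degree $< p$, and the binomial coefficients are units. So $U^{(e)}\psi = 0$ for $e < p-1-s$, and $U^{(p-1-s)}\psi = -W\psi \ne 0$.

By Remark \ref{rem:degree}, $\Psi(1,b)$ is a polynomial in $b$ of degree $s$, with leading coefficient $\Psi(0,1)$. Its homogenisation therefore agrees with $\Psi$ everywhere.
\end{proof}

\begin{lemma}
\label{lem:UWU}
If $s \ne 0$ then $UWU\psi = 0$. If $s = 0$ then $UWU\psi \in \FF^\times \cdot U\psi$.
\end{lemma}

\begin{proof}
The function $\Psi^*(w) = \sum_{\det(u,w) = 1} \Psi(u)$ is equivariant, and $\Psi^*(0,1) = U\psi$. The function attached to $WU\psi$ is also equivariant, and its value at $(0,1)$ is $W^2U\psi = \kappa\,U\psi$ for some $\kappa \in \FF^\times$. So that function is $\kappa\Psi^*$, and
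\[ UWU\psi = \kappa \sum_{b \in \Fp} \Psi^*(1,b) = \kappa \sum_{b \in \Fp}\ \sum_{u_1b - u_2 = 1} \Psi(u_1,u_2). \]
In the double sum, each $u$ with $u_1 \ne 0$ occurs once. The only other vector which occurs is $(0,-1)$, and it occurs $p$ times. The result is $\kappa\big(\sum_{a \in \Fp^\times} a^s\big)U\psi$.
\end{proof}

\subsection{The periodic patterns}

\begin{proposition}
\label{prop:trichotomy}
For any non-zero $\varphi \in \cM(r,\chi)$, one of the following holds.
\begin{enumerate}
\item[(O)] We have $j_m = 0$ for all large $m$.
\item[(S)] For some $m \ge r-1$, we have $U\varphi_m = 0$ and $\varphi_{m+2} \in \FF^\times\varphi_m$, and the digits $j_{m+1}, j_{m+2}, \dots$ are alternately $p-1-s$ and $s$, where $s = s(\varphi_m)$.
\item[(E)] We have $j_m = p-1$ for all large $m$.
\end{enumerate}
In particular $(p+1)\,c(\varphi) \in \ZZ[1/p]$.
\end{proposition}

\begin{proof}
Replacing $\varphi$ by $\varphi_{r-1}$, we may assume $r = 1$. Suppose that (O) fails.

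If some digit is zero, then some zero digit is followed by a non-zero one. So for some $m \ge 1$ we have $\varphi_m = U\varphi_{m-1}$ and $U\varphi_m = 0$. Lemma \ref{lem:Uzero} gives $j_{m+1} = p-1-s$ and $\varphi_{m+1} = -WU\varphi_{m-1}$. If $s = 0$, then $U\varphi_{m+1} \in \FF^\times\varphi_m$ by Lemma \ref{lem:UWU}, so (S) holds. If $s \ne 0$, the same lemma gives $U\varphi_{m+1} = 0$. Since $s(\varphi_{m+1}) = p-1-s$, Lemma \ref{lem:Uzero} then gives $j_{m+2} = s$ and $\varphi_{m+2} = W^2\varphi_m$, and again (S) holds.

If no digit is zero, then Lemma \ref{lem:Uzero} applies at every step. It gives (S) if $s(\varphi) \ne 0$, and (E) if $s(\varphi) = 0$. For the last statement, note that $c(\varphi_m) = (p-s)/(p+1)$ in case (S).
\end{proof}

\section{The growth formula}

We now return to the eigenform $f$, and show that one of the iterated successors of $\varphi_f$ is the symbol of a classical form of small weight.

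\subsection{Hecke eigensystems: recollections}
\label{sect:facts}

A \emph{symbol of weight $\kappa$ and level $M$} is a homomorphism from $\Delta^0$ to the homogeneous polynomials of degree $\kappa-2$ in $\FF[x,y]$, satisfying \eqref{eq:equiv} for $\gamma \in \Gamma_1(M)$. The diamond and Hecke operators act as in \eqref{eq:equiv} and \eqref{eq:hecke}. We call a system of eigenvalues \emph{non-Eisenstein} if its Galois representation is irreducible. We use four standard results.

\begin{enumerate}[(a)]
\item (Lifting; \cite{AS}.) After localising at a non-Eisenstein system, the space of symbols of weight $\kappa$ and level $M$ is the reduction of a lattice in the cuspidal cohomology. In particular, a non-Eisenstein system of eigenvalues for all the Hecke and diamond operators on this space lifts to an eigenform of weight $\kappa$ and level $M$.

\item (Ihara's lemma; \cite[Theorem 4.1]{Rib}, cf.~\cite[Theorem 3.5]{PW}.) If a non-zero symbol $\eta$ has non-Eisenstein eigenvalues away from $p$, then $\eta$ and $\eta|\beta_0$ are not both $\Gamma_1(N)$-invariant.

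\item (Local structure.) If $g$ is ordinary, then $\rho_g|_{G_{\Qp}}$ has an unramified quotient of rank one, on which Frobenius acts by the unit eigenvalue of $U$ \cite[Theorem 2]{Wil88}. If $g$ is non-ordinary of level $N$ and weight $2 \le \kappa \le p$, then $\rb_g|_{G_{\Qp}}$ is irreducible. Its restriction to inertia is $\omega_2^{\kappa-1} \oplus \omega_2^{p(\kappa-1)}$, where $\omega_2$ is a fundamental character of level 2 (Fontaine; see \cite[Theorem 2.6]{Edi}).

\item (Multiplicity one.) Suppose $\rb_g$ is irreducible. Consider the weight 2 symbols of a given sign with the same eigenvalues as $g$ for all the Hecke and diamond operators. They form a space of dimension one in each of these cases:
\begin{itemize}
\item in level $N$, if $g$ is non-ordinary of level $N$ and weight 2 \cite[Theorem 9.2]{Edi};
\item in level $Np$, if $g$ is non-ordinary of level $N$ and weight $2 < \kappa \le p$ (\emph{loc.~cit.});
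\item in level $Np$, if $g$ is ordinary of level $Np$ and weight 2, and the two characters in $\rb_g|_{G_{\Qp}}$ are distinct \cite[Theorem 2.1]{Wil95}.
\end{itemize}
\end{enumerate}

\subsection{Identifying the periodic part}
\label{sect:identify}

\begin{theorem}
\label{thm:identify}
Let $f$ satisfy the hypotheses of Theorem A, and let $\varphi = \varphi_f$. Then there are an integer $m \ge 0$ and an eigenform $g$, with $a_\ell(g) \equiv \ell^{-b_m}a_\ell(f)$ for all primes $\ell \ne p$, such that
\[ \varphi_m \in \FF^\times\varphi_g \qquad\text{and}\qquad \mum(g) = 0. \]
Here the sign used for $g$ is $(-1)^{b_m}$ times the sign used for $f$. The form $g$ is either ordinary of weight $2$ and level $Np$, or non-ordinary of level $N$ and weight $2 \le k_0 \le p$. In the second case, $\varphi_g'' \in \FF^\times\varphi_g$, and the digits of $\varphi_g$ are alternately $k_0-2$ and $p+1-k_0$.
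\end{theorem}

\begin{proof}
By Propositions \ref{prop:level} and \ref{prop:lower}, each $\varphi_m$ has the stated sign and the stated eigenvalues away from $p$. Its Galois representation is $\rb_f \otimes \omega^{-b_m}$, which is irreducible. We go through the cases of Proposition \ref{prop:trichotomy}.

\emph{Case} (E). For large $m$, Lemma \ref{lem:Uzero} shows that $s(\varphi_m) = 0$, and that the function $\Psi$ attached to $\varphi_m$ is constant. So $\varphi_m|\beta_0 = -\varphi_{m+1}$ is $\Gamma_1(N)$-invariant. The same holds for $\varphi_{m+1}|\beta_0$, which contradicts (b).

\emph{Case} (S). Let $\psi = \varphi_m$ be as in (S), and put $\eta = W\psi = -\varphi_{m+1}$. By Lemma \ref{lem:Uzero} and equivariance, $\Xi(D)(x,y) = \Psi(x,y)(D)$ is a symbol of weight $s+2$ and level $N$. Its evaluation at $(0,1)$ is $\eta$.

Evaluation at $(0,1)$ is injective on symbols of this weight and level. Indeed, $\Gamma_1(N)$ is transitive on $\Fp^2 \setminus \{0\}$, and a homogeneous polynomial of degree $s < p$ is determined by its values there. Evaluation commutes with the diamond operators at $N$, and by \eqref{eq:hecke} with $T_\ell$ for $\ell \ne p$. So $\Xi$ is an eigenvector for these operators.

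By \eqref{eq:hecke} again, the evaluation of $T_p\,\Xi$ is the sum of $U\eta$ and a multiple of $p^s\,\eta|\stbt p001$. If $s > 0$ this vanishes, because $j(\eta) = s \ne 0$. If $s = 0$ then $\Xi = \eta = \psi|\beta_0$, and both terms are multiples of $\psi$. Since $T_p\,\Xi$ is $\Gamma_1(N)$-invariant, while $\psi$ is not by (b), we again have $T_p\,\Xi = 0$.

By (a), the eigenvalues of $\Xi$ lift to a non-ordinary eigenform $g$ of weight $k_0 = s+2$ and level $N$. The injectivity of evaluation gives $\mum(g) = 0$. The symbols $\varphi_g$ and $\eta$ have the same sign and eigenvalues, so they are proportional by (d). The theorem holds with $m+1$ in place of $m$.

\emph{Case} (O). For large $m$, the symbol $\varphi_m$ lies in the part of $\cM(1, \bar\varepsilon\omega^{k-2-2b_m})$ on which $U$ is invertible. We claim that it is an eigenvector for $U$.

Let $S$ be the space of ordinary cusp forms of weight 2 and level $Np$, localised at the eigenvalues of $\varphi_m$ away from $Np$. Let $\mathbf{T}$ be the $\cO$-algebra generated by the $T_\ell$ on $S$, for $\ell \nmid Np$. By (c) and the hypothesis on inertia, there is an element $\sigma$ of the inertia group at $p$ on which $\rb_f \otimes \omega^{-b_m}$ has determinant $\ne 1$. Let $\phi \in G_{\Qp}$ lift Frobenius. For every eigenform $h \in S$, (c) gives
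\[ a_p(h) = \frac{\tr\rho_h(\sigma\phi) - \det\rho_h(\sigma)\,\tr\rho_h(\phi)}{1 - \det\rho_h(\sigma)}. \]
By the Chebotarev density theorem, each trace here is the value at $h$ of an element of $\mathbf{T}$ independent of $h$. The same is true of the determinant, as $p$ is odd, and the denominator is a unit in $\mathbf{T}$. Both $U$ and $\mathbf{T}$ act by scalars on the part of $S$ belonging to any one newform. Hence $U \in \mathbf{T}$, and the claim follows from (a).

Now (a) gives an ordinary eigenform $g$ with the eigenvalues of $\varphi_m$. We have $\mum(g) = 0$ since the weight is 2, and $\varphi_m \in \FF^\times\varphi_g$ by (d).
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $m$ and $g$ as in Theorem \ref{thm:identify}, and put $b = b_m$. The formulae follow from Corollary \ref{cor:iterate}, together with \eqref{eq:compare} for $f$ and for $g$. By (c), $g$ is ordinary if and only if $\rb_f$ is reducible at $p$.
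\end{proof}

\subsection{Asymptotics}
\label{sect:asymp}

\begin{proof}[Proof of Theorem B]
Put $e = i - b$. Suppose first that $g$ is ordinary. The elements $a_p(g)^{-n-1}\theta_{n,e}(g)$ are compatible under projection, and their limit in $\cO[[X]]$ is the $p$-adic $L$-function $L_p(g,\omega^e)$; see \cite[\S 3.2]{PW}. The hypothesis says that this series is non-zero modulo $\varpi$. So for $n \gg 0$ the element $\theta_{n,e}(g)$ has $\mu = 0$, and its $\lambda$-invariant is the $\lambda$-invariant $\lambda(g,\omega^e)$ of the series.

Now suppose that $g$ is non-ordinary. We apply Corollary \ref{cor:iterate} to $\varphi_g$, with $m = 2$. By Theorem \ref{thm:identify},
\[ b_2 = (k_0-2)p + (p+1-k_0) = (k_0-1)(p-1). \]
So if $\theta_{n-2,e}(\varphi_g) \ne 0$, then $\theta_{n,e}(\varphi_g) \ne 0$, and
\[ \lambda(\theta_{n,e}(\varphi_g)) - \lambda(\theta_{n-2,e}(\varphi_g)) = (k_0-1)(p-1)p^{n-2} = (k_0-1)(q_n - q_{n-2}). \]
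Hence for $n \gg 0$ we have $\mu(\theta_{n,e}(g)) = 0$, and $\lambda(\theta_{n,e}(g)) - (k_0-1)q_n$ depends only on the parity of $n$. This difference is what we denote by $\lambda^{\epsilon(n)}(g,\omega^e)$. In both cases, Theorem A completes the proof.
\end{proof}

For $k_0 = 2$, the constants $\lambda^\pm(g,\omega^e)$ are the invariants of Kurihara and Perrin-Riou. For their relation to the signed $p$-adic $L$-functions when $k_0 \le p$, see \cite[Theorem A]{GL25}.

\begin{remark}
The hypothesis on $\mu$ in Theorem B is necessary. If it fails, then by Corollary \ref{cor:iterate}, for all large $n$ of one parity we have either $\mu(\theta_{n,i}(f)) > \mum(f)$ or $\lambda(\theta_{n,i}(f)) \ge (b+1)p^{n-m}$. Since $k_0 - 1 < p+1$, this contradicts the conclusion, whatever the constant terms may be.
\end{remark}

\section{Application to Serre weight two}
\label{sect:wt2}

In this section we prove Theorem C. In view of Theorem B, the task is to compute the real number $c(\varphi_f)$.

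\subsection{Notation and hypotheses}

Let $f$ be as in Theorem C, so that the restriction of $\rb_f$ to inertia is $\omega_2 \oplus \omega_2^p$. Then $f$ is non-ordinary, and $k \equiv 2 \bmod (p-1)$. Write $m_0$ for the integer of Theorem \ref{thm:identify}, and put $b = b_{m_0}$.

Since $\omega = \omega_2^{p+1}$ on inertia, \S\ref{sect:facts}(c) shows that $k_0 - 1 + (p+1)b \equiv 1$ or $p$ modulo $p^2-1$. Reducing modulo $p+1$, we see that the first alternative holds and that $k_0 = 2$. Hence $b \equiv 0 \bmod (p-1)$. So $g$ is congruent to $f$, in the sense that $a_\ell(g) \equiv a_\ell(f)$ for all primes $\ell$, and $\varphi_g$ is $\Gamma_0(N)$-invariant. By multiplicity one, any other such $g$ gives the same $\varphi_g$ up to a scalar.

Let $G = \GL_2(\Qp)$ and $K = \GL_2(\Zp)$, and let $H \subset K$ be the group of matrices $\stbt{*}001$. We write $\ind$ for compact induction from $Kp^{\ZZ}$ to $G$, with $p$ acting trivially, and $T$ for the usual Hecke operator on such an induction. We need the following two results.

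\begin{theorem}[{Breuil, \cite[Theorems 1.1 and 3.2.4]{Bre}}]
\label{thm:breuil}
The representation $\pi_0 = (\ind \FF)/T$ is irreducible. Let $v_0$ be its standard $K$-fixed generator. The vectors fixed by the pro-$p$ Iwahori subgroup $I_1$ are spanned by $v_0$ and $\stbt100p v_0$.
\end{theorem}

\begin{theorem}[{Berger--Breuil \cite{BB}, Berger \cite{Ber}; Pa\v{s}k\=unas \cite{Pas09} if $a_p^2 = 4p^{k-1}$}]
\label{thm:BB}
Let $\Theta$ be the image of $\ind \Sym^{k-2}\cO^2$ in $\Pi = (\ind \Sym^{k-2}L^2)/(T - a_p(f))$. If $\rb_f|_{G_{\Qp}}$ is absolutely irreducible, then $\Theta/\varpi\Theta$ is an irreducible representation of $G$.
\end{theorem}

We use here that $\rho_f|_{G_{\Qp}}$ is, up to duality, the crystalline representation attached to $(k, a_p(f))$; see \cite{Sch}.

\subsection{The order of a vector}

Let $\pi$ be a smooth representation of $G$ over $\FF$, and put $F = \stbt p001$. For $c = e/p^n \ge 0$ in $\ZZ[1/p]$, we define an operator on $\pi$ by
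\[ t^c = \left(\stbt1{p^{-n}}01 - 1\right)^e. \]
This depends only on $c$, because $\FF$ has characteristic $p$. We have $Ft^c = t^{pc}F$. The operator $t = t^1$ is locally nilpotent, so $\FF[[t]]$ acts on $\pi$.

\begin{definition}
The \emph{order} of $v \in \pi$ is the real number $\nu(v) = \inf\{c : t^cv = 0\}$.
\end{definition}

We have $\nu(Fv) = p\,\nu(v)$ and $\nu(t^cv) = \max(\nu(v) - c, 0)$. Units of $\FF[[t]]$ preserve $\nu$. Moreover $\nu(v+w) \le \max(\nu(v), \nu(w))$, with equality if $\nu(v) \ne \nu(w)$.

\begin{proposition}
\label{prop:vector}
There is an $H$-invariant vector $v_f \in \pi_0$ with $\nu(v_f) = 1 - c(\varphi_f)$. This number depends only on $k$ and $a_p(f)$. If $r$ is as in Theorem C, then $(p+1)p^{r-1}\nu(v_f) \in \ZZ$.
\end{proposition}

\begin{proof}
\emph{Step 1: a space of functions on $G$.} Let $\cG \subset \GL_2(\ZZ[1/p])$ be the group of matrices of positive determinant which are upper triangular modulo $N$. Then $G = \cG K$ and $\cG \cap K = \Gamma_0(N)$. For $R = \cO$, $L$ or $\FF$, let $\cC(R)$ be the space of functions $v: G \times \Delta^0 \to R$, continuous in the first variable and additive in the second, with
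\[ v(\gamma x, \gamma D) = v(x, D) \qquad (\gamma \in \cG). \]
Equivalently, these are the functions on $K \times \Delta^0$ satisfying the same conditions for $\Gamma_0(N)$. The group $G$ acts by right translation. Put $\ev(v) = v(1, -)$, so that $\ev(\gamma v) = \ev(v)|\gamma^{-1}$ for $\gamma \in \cG$. Since $\Gamma_0(N)H$ is dense in $K$, an $H$-eigenvector $v$ is determined by its character and by $\ev(v)$.

\emph{Step 2: the vector attached to $f$.} For a row vector $u \in \Zp^2$, define $w_u \in \cC(\cO)$ by $w_u(x,D) = \Phi(D)(ux^{-1})$ for $x \in K$. This is legitimate by \eqref{eq:equiv}. For $\kappa \in K$ we have $\kappa w_u = w_{u\kappa^{-1}}$, so the $w_u$ span a copy of $\Sym^{k-2}L^2 \otimes \det^{2-k}$. Let $\beta$ run over the $p+1$ matrices in \eqref{eq:hecke} for $\ell = p$. That equation says that
\[ a_p(f)\,w_u = \sum_\beta \beta^{-1} w_{u \cdot p\beta^{-1}} \]
after applying $\ev$, for every $u$. By $K$-equivariance, it holds in $\cC(\cO)$. The right-hand side is the operator $T$. So we obtain a non-zero $G$-map from $\Pi \otimes (\det \cdot |\det|)^{2-k}$ to $\cC(L)$. The twisting character is unit-valued, and trivial modulo $\varpi$.

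The image of $\Theta$ is bounded, so we may rescale the map so that it sends $\Theta$ into $\cC(\cO)$ but not into $\varpi\,\cC(\cO)$. By Theorem \ref{thm:BB}, it then embeds $\pi = \Theta/\varpi\Theta$ in $\cC(\FF)$.

The function $w_{(0,1)}$ is fixed by $H$ and by $\stbt1{\Zp}01$. It is the image of a highest weight vector of $\Sym^{k-2}L^2$. Scale this vector so that it lies in $\Theta \setminus \varpi\Theta$, and let $v_f \in \pi$ be its reduction. Then $v_f$ is $H$-invariant, $tv_f = 0$, and $\nu(v_f)$ depends only on $k$ and $a_p(f)$. By Step 1 we have $\ev(v_f) \ne 0$. As $\ev(v_f)$ is the reduction of a multiple of $D \mapsto \Phi(D)(0,1)$, it lies in $\FF^\times\varphi_f$.

\emph{Step 3: comparison with the digits.} Put $v^{(0)} = v_f$, and define $v^{(m)} = t^{s_m}Fv^{(m-1)}$, with $s_m$ the largest integer for which this is non-zero. Then $tv^{(m)} = 0$. Conjugation by $\stbt a001 \in H$ sends $t$ to $at + O(t^2)$. So $v^{(m)}$ is an $H$-eigenvector, with character $\omega^{s_1 + \dots + s_m}$, and in particular $\ev(v^{(m)}) \ne 0$.

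We claim that $s_m = p-1-j_m$ and $\ev(v^{(m)}) \in \FF^\times\varphi_m$. By induction, $\ev(t^sFv^{(m-1)})$ is a non-zero multiple of $\varphi_{m-1}|\beta_0(\tau^{-1}-1)^s$. Up to sign, this is an $s$-th finite difference of the function $b \mapsto \varphi_{m-1}|\beta_b$. By Remark \ref{rem:degree}, it vanishes for $s > p-1-j_m$, and it lies in $\FF^\times\varphi_m$ for $s = p-1-j_m$. This proves the claim.

It follows that $v^{(m)} = t^{p^m-1-b_m}F^mv_f$. This vector is non-zero and killed by $t$, so
\[ p^m - 1 - b_m \le p^m\nu(v_f) \le p^m - b_m. \]
Letting $m \to \infty$ gives $\nu(v_f) = 1 - c(\varphi_f)$.

\emph{Step 4: identifying $\pi$.} Since $p-1$ divides $b$, the vector $v^{(m_0)}$ is $H$-invariant. By Step 1, it is proportional to the function given on $K$ by $(x,D) \mapsto \varphi_g(D)$. This function is $K$-fixed, and it is killed by $T$ because $a_p(g) \equiv 0$. So there is a non-zero map $\pi_0 \to \pi$, which is an isomorphism as both sides are irreducible.

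Finally, $\varphi_{r-1}$ is invariant under $\Gamma_0(N) \cap \Gamma_1(p)$, by Propositions \ref{prop:level} and \ref{prop:lower}. This group is dense in $I_1 \cap \SL_2(\Zp)$, which is normalised by $H$. So for $h \in I_1 \cap \SL_2(\Zp)$, the functions $hv^{(r-1)}$ and $v^{(r-1)}$ agree on $H \times \Delta^0$, and hence everywhere. Thus $v^{(r-1)}$ is fixed by $I_1$. By Theorem \ref{thm:breuil} and \eqref{eq:v0} below, its order is $p/(p+1)$ or $1/(p+1)$. This order differs from $p^{r-1}\nu(v_f)$ by an integer.
\end{proof}

\subsection{Torus invariants in the supersingular representation}

We now find the possible orders of vectors in $\pi_0^H$. This space is a module over $R = \FF[F, F^{-1}]$. Since $\sum_{b=0}^{p-1}\tau^b = t^{p-1}$, the relation $T = 0$ gives the first of the equalities
\begin{equation}
\label{eq:v0}
t^{p-1}Fv_0 = -F^{-1}v_0, \qquad \nu(v_0) = \frac{p}{p+1}.
\end{equation}
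For the second, note that $t^{p-1}Fv_0 \ne 0$, so $p\,\nu(v_0) \ge p-1$. Hence $p\,\nu(v_0) - (p-1) = \nu(v_0)/p$.

\begin{lemma}
\label{lem:rank}
The $R$-module $\pi_0^H$ has rank at most $2$.
\end{lemma}

\begin{proof}
Let $C = \ind \FF$. This is the space of finitely supported functions on the vertices of the tree of $G$, and $T$ is the adjacency operator, which is injective. The group $H$ is the product of a group of order $p-1$ and a procyclic group. So the snake lemma, applied to $0 \to C \to C \to \pi_0 \to 0$, gives an exact sequence of $R$-modules
\[ C^H \xrightarrow{\;T\;} C^H \longrightarrow \pi_0^H \longrightarrow C_H \xrightarrow{\;T\;} C_H. \]
The group $H$ fixes the standard apartment pointwise, and $F$ translates the apartment by one step. For $d \ge 0$, let $O_d$ be the set of vertices at distance $d$ from the apartment whose nearest point on it is the origin. Each $O_d$ is an $H$-orbit, and every orbit is $F^nO_d$ for a unique pair $(n,d)$. Thus $C^H$ is free over $R$ on the sums $e_d$ of the $O_d$, and $C_H$ is free on the classes $x_d$ of single vertices of the $O_d$.

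We have $Te_d \in e_{d+1} + \sum_{d' \le d} Re_{d'}$, so the cokernel of $T$ on $C^H$ is generated by $e_0$. For $d \ge 1$ we have $Tx_d = x_{d-1} + p\,x_{d+1} = x_{d-1}$. So $T$ is injective on $\bigoplus_{d \ge 1} Rx_d$, and its kernel on $C_H$ has rank at most one.
\end{proof}

\begin{lemma}
\label{lem:second}
There is a vector $v_1 \in \pi_0^H$ with $\nu(v_1) = p\,(p^2+p-1)/(p+1)$.
\end{lemma}

\begin{proof}
The group $H$ acts on $\Fp[[t]]$ by conjugation. By averaging, we find a uniformiser $y \equiv t \bmod t^2$ on which the torsion subgroup $H_{\mathrm{tors}}$ acts through $\omega$. Put $z = y^{p-1}$. The ring of $H_{\mathrm{tors}}$-invariants is $\Fp[[z]]$, and $Fz = z^pF$.

Let $\gamma = \stbt{1+p}001$. Then $\gamma t\gamma^{-1} = t + t^p + t^{p+1}$, so $\gamma y\gamma^{-1} \equiv y + y^p \bmod y^{p+1}$. Since $\gamma$ preserves $\Fp[[z]]$, it follows that
\[ \gamma z^e\gamma^{-1} \equiv z^e - e\,z^{e+1} \pmod{z^{e+2}\,\Fp[[z]]}. \]
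We have $tv_0 = 0$ and $t^pFv_0 = 0$. Hence $zv_0 = 0$ and $z^2Fv_0 = 0$, and \eqref{eq:v0} gives $zFv_0 = -F^{-1}v_0$. Applying $F$ and $F^2$ to the last relation, we get
\[ z^pF^2v_0 = -v_0, \qquad z^{p^2}F^3v_0 = -Fv_0. \]
Now put $A = z^{p-1}F^2v_0$ and $B = z^{p^2-1}F^3v_0$. Both are fixed by $H_{\mathrm{tors}}$, and the formulae above show that
\[ (\gamma-1)A = -v_0, \qquad (\gamma-1)B = -(F + \kappa F^{-1})v_0 \]
for some $\kappa \in \Fp$. So $v_1 = (F + \kappa F^{-1})A - B$ is fixed by $H$. We have
\[ \nu(A) = \frac{p^3}{p+1} - (p-1)^2 = \frac{p^2+p-1}{p+1}, \qquad \nu(B) = \frac{p^4}{p+1} - (p-1)(p^2-1) = \frac{2p^2-1}{p+1}. \]
Since $\nu(B) < p\,\nu(A)$, we conclude that $\nu(v_1) = \nu(FA) = p\,\nu(A)$.
\end{proof}

\begin{proposition}
\label{prop:orders}
If $v \in \pi_0^H$ and $\nu(v) > 0$, then $\nu(v) = p^{-m}\big(p^\delta - \frac{1}{p+1}\big)$ for some $m \in \ZZ$ and $\delta \in \{0,1\}$.
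\end{proposition}

\begin{proof}
If $P \in R$ is non-zero and $\nu(w) > 0$, then $\nu(Pw) = p^{\deg P}\nu(w)$, where $\deg P$ is the highest exponent of $F$ in $P$. The ratio $\nu(v_1)/\nu(v_0) = p^2+p-1$ is not a power of $p$. So if $(P_0, P_1) \ne (0,0)$, the two terms of $P_0v_0 + P_1v_1$ have different orders, and the order of their sum lies in $p^{\ZZ}\nu(v_0) \cup p^{\ZZ}\nu(v_1)$.

In particular, $v_0$ and $v_1$ are linearly independent over $R$. By Lemma \ref{lem:rank}, there is a relation $Pv = P_0v_0 + P_1v_1$ with $P \ne 0$. The left-hand side has order $p^{\deg P}\nu(v) > 0$, so $(P_0,P_1) \ne (0,0)$. Hence $\nu(v) \in p^{\ZZ}\nu(v_0) \cup p^{\ZZ}\nu(v_1)$, which is the assertion.
\end{proof}

\subsection{The two growth patterns}

\begin{proof}[Proof of Theorem C]
Write $c = c(\varphi_f)$. The digits of $\varphi_g$ are alternately $0$ and $p-1$, so $c = p^{-m_0}\big(b + \frac{1}{p+1}\big) < 1$. By Propositions \ref{prop:vector} and \ref{prop:orders}, we also have
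\[ c = 1 - p^{\delta-m} + \frac{p^{-m}}{p+1}, \]
where $m$ and $\delta$ depend only on $k$ and $a_p(f)$. Comparing the two expressions gives $p^{-m} \equiv p^{-m_0}$ modulo $(p+1)\ZZ[1/p]$, so $m \equiv m_0 \bmod 2$.

Theorem B says that, for $n \gg 0$,
\[ \lambda(\theta_{n,i}(f)) = c\,p^n + \left(q_{n-m_0} - \frac{p^{n-m_0}}{p+1}\right) + \lambda^{\epsilon(n-m_0)}(g,\omega^i). \]
The last two terms depend only on the parity of $n - m_0$, so we may replace $m_0$ by $m$ in them. Substituting the second expression for $c$ gives the formula of the theorem.

The integrality of $(p+1)p^{r-1}(1-c)$, from Proposition \ref{prop:vector}, is equivalent to $m + \delta \le r$. Finally, since $k > 2$ and $f$ is non-ordinary, \eqref{eq:hecke} gives $U\varphi_f = 0$. Thus $j_1 \ge 1$ and $c \ge 1/p$, which forces $m \ge 1 + \delta$.
\end{proof}

\end{document}
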